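# Local Stability Exponents, Invariant Flags, and Lyapunov Transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a uniformly hyperbolic system has Hölder local stability exponents, that is, functions of position whose averages are the ordered global exponents. Such functions exist exactly when the variational equation separates into a cascade of conformal blocks. Agreement on periodic orbits alone forces this structure, and the local exponents then give every singular value along every trajectory up to a polynomial factor. For complex exponents the separation is made by a modal matrix which is a function of position and can be taken to have constant determinant. No spectral gap or bunching condition is imposed. Examples show that neither the ordering nor the Hölder condition can be dropped.

## I. Introduction

Consider an autonomous system
$$\dot X=f(X),\tag{1}$$
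with $f$ of class $C^2$ and flow $\varphi_t$. Small displacements are carried by the $N\times N$ fundamental matrix, which satisfies
$$\dot\Phi(t,X)=A(\varphi_tX)\,\Phi(t,X),\qquad \Phi(0,X)=\mathrm{Id},\qquad A=\partial f/\partial X.\tag{2}$$
Wiesel [1] sought functions $\omega_i(X)$ whose integrals
$$\Omega_i(t,X)=\int_0^t\omega_i(\varphi_sX)\,ds\tag{3}$$
give the global stability exponents on every trajectory. He argued that they require a separation of (1) into scalar equations, and he selected one separation by holding the determinant of the modal matrix constant. His expansions and numerical work suggested that the exponents and the modal matrix are functions of position.

A separation of (1) itself is too much to expect. On a chaotic hyperbolic set in three dimensions, the stable, flow and unstable directions supply local exponents, whereas a product of scalar flows has no chaotic sets. The question that remains is whether local exponents force a separation of (2).

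Several special cases are known. Kalinin and Sadovskaya [2] obtained an invariant flag with conformal quotients, over an Anosov diffeomorphism, when each periodic orbit has only one exponent. DeWitt and Gogolev [3] obtained a dominated splitting when the periodic exponents are constant or nearly so; see also [4]. Kassel and Potrie [5] and Backes [6] obtained domination from a uniform periodic gap, for locally constant systems and under fiber bunching respectively. [Fiber bunching requires the spread of the exponents to be small compared with the hyperbolicity of the base.] Bárány, Käenmäki and Morris [7] treated irreducible products of finitely many $2\times2$ matrices. There the logarithm of the norm is a Hölder sum, up to a bounded error, only in the dominated and conformal cases.

In this paper we will answer the question in every dimension, for arbitrary Hölder data on a hyperbolic set. The difficulty is that two exponents may coincide on some orbits and be arbitrarily far apart on others, and different pairs may coincide on different orbits. Then neither a dominated splitting nor the usual holonomies are available.

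## II. Lyapunov Transforms

Begin with one trajectory, and write $s_1\ge\dots\ge s_N$ for singular values. A Lyapunov transform is a matrix $E(t)$ with $E$, $E^{-1}$ and $\dot E$ bounded.

**Theorem 1.** *Let $A(t)$ and $\omega_i(t)$ be real, bounded and continuous on $\mathbb R$. Let $\Phi(t,s)$ be the transition matrix, and put $\Omega_i(t,s)=\int_s^t\omega_i$. All the differences $\log s_i(\Phi(t,s))-\Omega_i(t,s)$ are bounded for $s\le t$ if and only if the $\Omega_i-\Omega_{i+1}$ are bounded below there and*
$$\Phi(t,s)=E(t)\,\mathrm{diag}\big(e^{\Omega_i(t,s)}\big)\,E(s)^{-1}\tag{4}$$
*for some Lyapunov transform $E$. If $\sum\omega_i=\mathrm{Tr}\,A$, then $\det E$ is constant.*

This is a gapless relative of the singular value criterion of Bochi and Gourmelon [8]. We will need it in the following form.

**Lemma 1.** *Let $0=n_0<\dots<n_r=N$ and $\Theta_k(t,s)=\theta_k(t)-\theta_k(s)$. In continuous or discrete time, suppose that*
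$$L^{-1}\le e^{-\Theta_k(t,s)}\|\wedge^{n_k}\Phi(t,s)\|\le L\qquad(s\le t,\ 1\le k\le r).$$
*Then there is an invariant splitting $Y_1\oplus\dots\oplus Y_r$, with $\dim Y_k=n_k-n_{k-1}$, whose projections have norm at most $2L^3$. The matrix $\Phi$ multiplies volume in $Y_1\oplus\dots\oplus Y_k$ by $e^{\Theta_k}$, to within a factor $L^{3}$.*

*Proof.* Let $u_i$ and $u_i'$ be the initial and final singular vectors of $\Phi(T,-T)$. For $|t|\le T$, let $Y_k(t)$ be spanned by the $\Phi(t,-T)u_i$ with $n_{k-1}<i\le n_k$. With $\Psi=e^{-\Theta_k}\wedge^{n_k}\Phi$, put
$$V(t)=\Psi(t,-T)(u_1\wedge\dots\wedge u_{n_k}),\qquad V'(t)=\Psi(T,t)^{\mathsf T}(u_1'\wedge\dots\wedge u'_{n_k}).$$
Both have norm at most $L$, and $\langle V',V\rangle=\|\Psi(T,-T)\|\ge L^{-1}$. Thus $L^{-2}\le|V|\le L$, which is the volume estimate.

The projection onto $Y_1\oplus\dots\oplus Y_k$ has $n_k$th exterior power $VV'^{\mathsf T}/\langle V',V\rangle$. The nonzero singular values of a projection are at least one, so its norm is at most $L^3$. Now let $T\to\infty$ along a subsequence. ∎

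For Theorem 1 take $r=N$, and let the columns of $E$ be $e^{-\Omega_i(t,0)}v_i(t)$, where $v_i$ is a solution spanning $Y_i$. The lemma bounds $E$ and $E^{-1}$, and $\dot E=AE-E\,\mathrm{diag}(\omega_i)$. The converse and the determinant statement follow directly from (4).

We turn to functions of position. Let $K$ be a *basic set*: a compact, transitive, locally maximal hyperbolic set without equilibria. We allow $\Phi$ to be any linear cocycle on a Hölder vector bundle of rank $N$ over $K$, Hölder in $(t,X)$ for $|t|\le1$. Real functions $\omega_i$ are *ordered* if $\Omega_1\ge\dots\ge\Omega_N$ over one period of every periodic orbit. Equalities are permitted.

**Theorem 2.** *For ordered Hölder functions $\omega_1,\dots,\omega_N$ on $K$, the following are equivalent.*

(a) *On every periodic orbit, the moduli of the Floquet multipliers are the numbers $e^{\Omega_i}$ taken over one period.*

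(b) *There are invariant Hölder subbundles $0=V_0\subset\dots\subset V_m$, ending with the whole bundle, and a partition of $\{1,\dots,N\}$ into sets $\mathcal I_j$ of size $\dim V_j/V_{j-1}$. For each $i\in\mathcal I_j$, the map induced by $e^{-\Omega_i}\Phi$ on $V_j/V_{j-1}$ preserves a Hölder inner product.*

(c) *There is a constant $C$ such that, for all $i$, all $X\in K$ and all $t\ge0$,*
$$|\log s_i(\Phi(t,X))-\Omega_i(t,X)|\le C\log(2+t).\tag{5}$$

The exponents of [1] may have imaginary parts. For these we obtain the modal matrix itself.

**Theorem 3.** *Let $\Phi$ be complex linear, and let the $\omega_i$ be complex Hölder functions with ordered real parts. The multipliers of every periodic orbit are the numbers $e^{\Omega_i}$ if and only if there is a Hölder frame $E(X)$ on $K$ for which*
$$E(\varphi_tX)^{-1}\Phi(t,X)E(X)\tag{6}$$
*is upper triangular, with diagonal entries $e^{\Omega_i(t,X)}$ in a fixed order. For the complexification of (2), $E$ can be chosen to be a Lyapunov transform along every trajectory. If $\sum\omega_i=\mathrm{Tr}\,A$, its determinant is constant on $K$.*

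Appendix A reduces the main step to a transitive two-sided subshift of finite type $(\Sigma,\sigma)$. There we have a Hölder cocycle $B$ with iterates $B^t$, and distinct Hölder functions
$$\chi_1\ge\dots\ge\chi_r$$
with multiplicities $d_k$. At each point of period $t$, the eigenvalues of $B^t$ have moduli $e^{S_t\chi_k}$, each repeated $d_k$ times. Here $S_t$ is the Birkhoff sum, with $S_t\chi=-\sum_{t\le s<0}\chi\circ\sigma^s$ for $t<0$.

**Proposition.** *For some $k$ there is a Hölder field $Q$ of positive semidefinite matrices, of constant nonzero rank, with $BQB^{\mathsf T}=e^{2\chi_k}\,Q\circ\sigma$.*

The next three sections prove this. Fix $\alpha>0$ so that $B$ and the $\chi_k$ change by $O(e^{-\alpha n})$ between points agreeing on $[-n,n]$. To *normalize* will mean to replace $B$ and $\chi_k$ by $e^{-\psi}B$ and $\chi_k-\psi$, for a Hölder function $\psi$. For quantities depending on $n$, the sign $\approx$ means equality up to $O(e^{-\beta n})$ for some $\beta>0$.

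## III. Separation Along a Trajectory

Each gap $g_k=\chi_k-\chi_{k+1}$ is positive somewhere. So there are a word and a number $g_*>0$ such that every orbit containing the word visits each set $\{g_k\ge g_*\}$. Call a periodic point *regular* if it contains this word.

Let $\mathcal H_n$ consist of the points $x$ which agree on $[n,\infty)$ with a regular periodic point $x^+$, and on $(-\infty,-n]$ with a regular periodic point $x^-$, both of period at most $n$. Put $\mathcal H=\bigcup\mathcal H_n$.

**Lemma 2.** *Over $\mathcal H$ there is an invariant splitting into spaces $Y_k$ of dimension $d_k$, with projections $P_k$. Uniformly in $x\in\mathcal H_n$ and $t\in\mathbb Z$,*
$$\|B^t(x)P_k(x)\|\le e^{S_t\chi_k(x)+o(n+|t|)},\qquad \|P_k(x)B^t(x)^{-1}\|\le e^{-S_t\chi_k(x)+o(n+|t|)}.\tag{7}$$

*Proof.* Let $C_i$ be $\wedge^iB$ divided by the exponential of the sum of the $i$ largest $\chi$'s, counted with multiplicity. Its periodic products have spectral radius one. Kalinin's theorem [9, Theorem 1.3] states that a Hölder cocycle with this property satisfies
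$$\|C_i^t\|\le e^{o(t)}\quad\text{uniformly as }t\to+\infty.\tag{8}$$

Take $i=n_k=d_1+\dots+d_k$ and $x\in\mathcal H_n$. A return matrix of $C_i$ along $x^\pm$ has norm at most $e^{o(n)}$. It has one simple eigenvalue of modulus one, and the others have modulus at most $e^{-g_*}$. By Cauchy's formula and Cramer's rule, all its powers are bounded by a fixed polynomial in its norm. So all forward products along $x^\pm$ are at most $e^{o(n)}$.

If all products of a matrix sequence are bounded by $L$, perturbations of total norm $\epsilon$ change them by at most $L(e^{L\epsilon}-1)$. Outside $[-2n,2n]$, the sequence along $x$ differs from those along $x^\pm$ by $\epsilon=O(e^{-\alpha n})$. Using (8) in between, all forward products along $x$ are at most $e^{o(n)}$.

They are also at least $e^{-o(n)}$. Given a segment $[s,t]$, choose $y$ of period $t-s+2n+O(1)$ agreeing with $x$ on $[s-n,t+n]$. Its return matrix has norm at least one. By (8), its product over $[s,t]$ has norm at least $e^{-o(n)}$. That product differs from the one along $x$ by at most $e^{-\alpha n+o(n)}$.

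Lemma 1 now applies with $L=e^{o(n)}$. Wedge a vector of $Y_k$ with the volume element of $Y_1\oplus\dots\oplus Y_{k-1}$, and use (8) with $i=n_{k-1}+1$. This bounds $B^t$ on $Y_k$ for $t\ge0$, from any starting time. Its determinant there has modulus $e^{d_kS_t\chi_k+o(n)}$, which bounds the inverse and gives (7).

Finally, $Y_k(x)$ consists exactly of the vectors bounded by $e^{S_t\chi_k+o(|t|)}$ in both time directions. So the splitting is independent of choices. ∎

To compare two trajectories $x,y\in\mathcal H_{O(n)}$, put
$$c_{jk}(t)=P_j(y)B^t(y)^{-1}B^t(x)P_k(x).$$
Then
$$c_{jk}(t+1)-c_{jk}(t)=P_j(y)B^{t+1}(y)^{-1}\,[B(\sigma^tx)-B(\sigma^ty)]\,B^t(x)P_k(x).$$
With $\rho(t)=\exp\{S_t\chi_k(x)-S_t\chi_j(y)+o(n+|t|)\}$, Lemma 2 gives
$$\|c_{jk}(t)\|\le\rho(t),\qquad \|c_{jk}(t+1)-c_{jk}(t)\|\le e^{-\alpha m}\rho(t),\tag{9}$$
the second bound holding when $x$ and $y$ agree on $[t-m,t+m]$. If they agree between $0$ and $t$, their Birkhoff sums differ by $O(1)$. In that case $\rho$ is subexponential forward in time for $j\le k$, and backward in time for $j\ge k$.

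For an interval of indices $I=[a,b]$, put $Y_I=Y_a\oplus\dots\oplus Y_b$. For a periodic orbit or an invariant measure, let $w_I$ be the average of $\chi_a-\chi_b$. Let $\gamma_I$ be the least of $\alpha$ and the averages of $g_{a-1}$ and $g_b$, omitting gaps that do not exist.

If $x^+=y^+$ and $w_I(x^+)<\alpha$, then by (9) the limit
$$H_I^+(x,y)=\lim_{t\to+\infty}\sum_{j,k\in I}c_{jk}(t):\ Y_I(x)\to Y_I(y)\tag{10}$$
exists. Its blocks with $j<k$ vanish, so it is lower triangular. Reversing time defines an upper triangular $H_I^-$. These are partial versions of the holonomies used in [2]. They intertwine with $B$. For $J\subset I$, the map $H_J^\pm$ is a diagonal block of $H_I^\pm$. We write $H_k^\pm$ when $I=\{k\}$.

They also compose:
$$H_I^\pm(y,z)H_I^\pm(x,y)=H_I^\pm(x,z).\tag{11}$$
Indeed $c^{xz}_{jk}=\sum_lc^{yz}_{jl}c^{xy}_{lk}$. If $l\notin I$, one factor lies in the triangle whose limit vanishes. Summing its increments from infinity gains a factor $e^{-\alpha|t|}$. That term is therefore at most $e^{(w_I-\alpha+o(1))|t|}$, which tends to zero.

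**Lemma 3.** *Let $x,y\in\mathcal H_{O(n)}$ agree on $[-n,\infty)$. Suppose that $S_t(\chi_a-\chi_b)(x)\le\alpha t/2+o(n)$ for all $t\ge0$. Let $0<\gamma\le\alpha$, and if $b<r$ suppose that the sum of $g_b$ along $x$ over $[-n/2,0]$ is at least $\gamma n/2-o(n)$. Then*
$$|H_I^+(x,y)v-v|\le e^{-\gamma n/2+o(n)}|v|\qquad(v\in Y_I(x)).$$
*The time-reversed statement holds for $H_I^-$, with $g_{a-1}$ in place of $g_b$.*

*Proof.* For $v\in Y_k(x)$ we have $v=\sum_jc_{jk}(0)v$. For $j\le b$, summing (9) forward puts $c_{jk}(0)$ within $e^{-\alpha n+o(n)}$ of its limit, and this limit is zero for $j<a$. For $j>b$, starting at $t=-n/2$ gives $\|c_{jk}(0)\|\le e^{-\gamma n/2+o(n)}$. ∎

## IV. Separation Near a Periodic Orbit

Call a regular periodic point $q$ *$I$-adapted* if
$$20N\,w_I(q)<\gamma_I(q).\tag{12}$$
Every regular point is adapted to every single index. For $z\in\mathcal H$ with both ends $I$-adapted, put
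$$\tau_I(z)=H_I^+(z,z^+)H_I^-(z^-,z).\tag{13}$$
A *transport* is such a map composed on either side with iterates of $B$. It carries $Y_I(q)$ to $Y_I(q')$, for points $q,q'$ on the orbits of $z^-,z^+$. Transports exist between any two adapted points.

Let $G_I(q)$ be the semigroup generated by the transports from $q$ to itself. Such homoclinic semigroups go back to Parry [10]. Multiplying $B$ by $e^\psi$ multiplies a given transport by $e^{\Lambda(\psi)}$, where $\Lambda$ is linear in $\psi$ and independent of $I$. So normalization does not affect invariant subspaces.

We use two standard facts about exponential polynomials $\sum p_\nu(n)\zeta_\nu^n$. If all $|\zeta_\nu|\ge\kappa>0$ and the sum is $o(\kappa^n)$, it vanishes identically. If all $|\zeta_\nu|=1$, its modulus at $n=0$ is at most the upper limit of its modulus.

**Lemma 4.** *Normalize so that $\chi_a\ge0\ge\chi_b$. Suppose a polynomial $F$ of degree at most $2N$ vanishes on all transports from $q_0$ to $q_1$. Then it vanishes on every product of transports leading from $q_0$ to $q_1$.*

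*Proof.* It suffices to treat two factors, since we may then apply induction to $F(T'\,\cdot\,)$. Write them as $T=\tau_I(z)B^\ell$ and $T'=B^{\ell'}\tau_I(z')$, with $z^+=z'^-=q$.

Let $n$ run through multiples of the period of $q$, and let $M$ be $B^n(q)$ restricted to $Y_I(q)$. Put $x=\sigma^nz$ and $y=\sigma^{-n}z'$. Let $u$ have the past of $x$ and the future of $y$. By (11), $\tau_I(u)=\tau_I(y)R\,\tau_I(x)$, where
$$R=H_I^-(y,q)H_I^+(u,y)H_I^-(x,u)H_I^+(q,x).$$
Lemma 3 applies to all four factors. With $w=w_I(q)$ and $\gamma=\gamma_I(q)$, it follows that
$$T'MRMT\ \text{ is a transport},\qquad \|R-\mathrm{Id}\|\le e^{-\gamma n/2+o(n)}.\tag{14}$$

The eigenvalues of $M$ have moduli between $e^{-wn}$ and $e^{wn}$. Thus $F(T'M^2T)$ is an exponential polynomial with bases of modulus at least $e^{-4Nw}$. By (14) it is at most $e^{(4Nw-\gamma/2+o(1))n}$. By (12) it vanishes identically, and we set $n=0$. ∎

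It follows that a $G_I(q)$-invariant subspace $U$ *spreads* to all adapted points. For transports $T$ from $q$ to $q'$ and $T'$ back, Lemma 4 gives $T'TU=U$. So $U(q')=TU$ is independent of $T$. A second use of the lemma shows that all transports respect these subspaces. Minimal nonzero invariant subspaces spread to minimal ones.

When $I=\{k\}$ and $\chi_k=0$, the same argument spreads an invariant inner product on $U$, or a fixed vector. These are conditions of degree at most two.

**Lemma 5.** *If $\chi_k=0$, every element of $G_k(q)$ has all its eigenvalues on the unit circle. Each minimal invariant subspace carries an invariant inner product.*

*Proof.* Write a transport as $T=B^\ell\tau_k(z)$ with $z^-=q$, and take $n$ and $M$ as above. With $x=\sigma^{-n}z$ and $m=2n+\ell$,
$$MTM=H_k^+(\sigma^mx,q)\,B^m(x)\,H_k^-(q,x).$$
Let $y$ be the regular periodic point repeating $x_0\dots x_{m-1}$.

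The points $q,x,\sigma^mx,y$ agree for $|t|\le n-O(1)$. For any two of them, (9) started at $t=\pm n/2$ gives $c_{jl}(0)\approx0$ for $j\ne l$. So their projections are exponentially close. Also $x$ and $y$ agree on $[-n+O(1),m+n-O(1)]$, so $c_{kk}(m)\approx c_{kk}(0)$ for this pair. With Lemma 3,
$$MTM\,P_k(q)\approx P_k(y)B^m(x)P_k(x)=B^m(y)c_{kk}(m)\approx B^m(y)P_k(y).\tag{15}$$

All these matrices have norm at most $e^{o(n)}$. The last has $d_k$ eigenvalues of modulus one, and the rest are zero. Hence $|\det T|=1$ and $|\mathrm{Tr}(TM^2)|\le d_k+o(1)$. The second fact on exponential polynomials gives $|\mathrm{Tr}\,T|\le d_k$.

By (14) and the same fact, a bound for a linear functional on transports passes to products of two, and inductively to all products. So traces are bounded on $G_k(q)$. Applying this to powers, and using the determinant, puts all eigenvalues on the unit circle.

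On a minimal subspace the semigroup has bounded traces and spans a simple algebra, whose trace form is nondegenerate. It is therefore bounded. Its closure is a compact group, and averaging gives the inner product. ∎

**Lemma 6.** *Every minimal invariant subspace of $G_I(q)$ lies in a single $Y_k(q)$.*

*Proof.* Fix $c$ with $a\le c<b$, and normalize so that $\sum_{k=a}^cd_k\chi_k=0$. Let $\Delta(g)$ be the determinant of the diagonal block of $g$ on $Y_{[a,c]}(q)$.

A transport $T$ is a lower triangular map times an upper triangular one. So $\Delta(T)=\prod_{k=a}^c\det T_k$, where $T_k$ is the corresponding transport for the index $k$. Lemma 5 gives
$$|\Delta(T)|=\exp\Lambda\Big(\sum_{k=a}^cd_k\chi_k\Big)=1.$$
By Lemma 4, $\Delta^2=1$ on all of $G=G_I(q)$.

The return matrix of $q$ belongs to $G$, and the $P_k(q)$ are polynomials in it. So every invariant subspace is the sum of its intersections with the $Y_k(q)$. Take a composition series beginning with the given minimal subspace $U$, and replace $Y_I(q)$ by the direct sum of its quotients. This leaves $\Delta$ unchanged and makes the representation semisimple.

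Let $V$ be the volume element of $Y_{[a,c]}$, and let $Z$ be the span of the orbit of $V\otimes V$. In characteristic zero, tensor products of semisimple group representations are semisimple [11]. Thus $Z$ is semisimple.

The coefficient of $V\otimes V$ equals $\Delta^2=1$ on the whole orbit, so it is an invariant functional on $Z$. An invariant complement to its kernel is a line of fixed vectors. Since $q$ is regular, the only vectors fixed by its return matrix are the multiples of $V\otimes V$. Therefore $gV=\pm V$ for all $g\in G$.

So $Y_{[a,c]}$ is invariant in the new representation, and $U\cap Y_{[a,c]}$ is either $0$ or $U$. This holds for every $c$. ∎

A *$k$-family* is a field of nonzero subspaces $W(x)\subset Y_k(x)$ on $\mathcal H$, invariant under $B$ and $H_k^\pm$. Every nonzero invariant subspace of $G_k(q)$ determines one. Spread it to all regular periodic points, and put $W(x)=H_k^-(x^-,x)W(x^-)$. By Lemma 5, a minimal family carries an inner product preserved by $B$ and $H_k^\pm$ when $\chi_k=0$.

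For $k\in I$, call $W$ *$I$-closed* if, for each sign,
$$H_I^\pm(x,x^\pm)=H_k^\pm(x,x^\pm)\ \text{ on }W(x)\quad\text{whenever $x^\pm$ is $I$-adapted.}\tag{16}$$

**Lemma 7.** *Let $q$ be $I$-adapted. Every minimal invariant subspace of $G_I(q)$ is $W(q)$ for a minimal $I$-closed family. A minimal $k$-family with $k\in I$ is $I$-closed as soon as $W(q)$ is $G_I(q)$-invariant.*

*Proof.* Suppose $\tau_I(z)$ maps a nonzero subspace of $Y_k(z^-)$ into $Y_{k'}(z^+)$. By triangularity, the intermediate subspace at $z$ has components only with indices at most $k$ and at least $k'$. Thus $k'\le k$. If $k'=k$, both holonomies reduce on this subspace to their diagonal blocks.

Spread a minimal subspace $U$ to all adapted points. By Lemma 6 each of its values lies in a single block. Using transports in both directions, the index $k$ of this block is constant. The transports for $I$ and for $k$ therefore coincide on these subspaces. So they belong to a minimal $k$-family $W$, and (16) holds when both ends of $x$ are adapted.

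If only $x^+$ is adapted, choose $x_n\in\mathcal H_{O(n)}$ agreeing with $x$ on $[-n,\infty)$ and having both ends adapted. Since $x^-$ is regular, Lemma 3 shows that $H_I^+(x_n,x)$ and $H_k^+(x_n,x)$ tend to the identity. By (11), equation (16) passes from $x_n$ to $x$. The other sign is symmetric.

For the last assertion, a minimal $G_I(q)$-invariant subspace of $W(q)$ gives an $I$-closed subfamily, which must be $W$. ∎

## V. Separation on the Whole Set

Call $I$ *tight* if $w_I(\mu)=0$ for some invariant probability measure $\mu$. List the maximal tight intervals $I_1,\dots,I_p$ from left to right. They cover $[1,r]$ and may overlap.

Regular periodic measures are dense among invariant measures, because periodic measures are [12]. So an adapted point exists whenever some measure satisfies (12). This has three consequences.

- If $I$ is maximal tight and $w_I(\mu_I)=0$, maximality gives $\gamma_I(\mu_I)>0$. So $I$ has an adapted point.
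- A nonempty intersection of two maximal tight intervals $I,I'$ has an adapted point. Use $(\mu_I+\mu_{I'})/2$.
- If $I$ is maximal tight and $J\subset I$ has an adapted orbit, with measure $\nu$, then some point is adapted to both. Use $(1-\epsilon)\mu_I+\epsilon\nu$ with $\epsilon$ small.

At a point adapted to both, the holonomies for $J$ are diagonal blocks of those for $I$. By Lemma 7, a minimal $k$-family closed for a maximal tight $I$ is therefore closed for every subinterval containing $k$.

**Lemma 8.** *For some $k$ there is a minimal $k$-family which is closed for every tight interval containing $k$.*

*Proof.* We use descending induction on $s$. The claim is that some minimal $k$-family, with $k\in I_s\cup\dots\cup I_p$, is closed for each of these intervals that contains $k$. Lemma 7 gives the case $s=p$.

Let $W$ serve for $s+1$. If $k\notin I=I_s$, keep it. Otherwise $k\in J=I_s\cap I_{s+1}$, and $W$ is $J$-closed. Choose $q$ adapted to both $I$ and $J$.

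Since $J$ is a final segment of $I$, the maps $H_I^+$ and $H_J^+$ coincide on $Y_J$. The $Y_J$ component of $H_I^-$ on $Y_J$ is $H_J^-$. Inverting (13), every transport from $q$ to itself satisfies
$$T^{-1}W(q)\subset Y_{I\setminus J}(q)\oplus W(q).\tag{17}$$
Written with the adjugate of $T$, this is a homogeneous polynomial condition of degree less than $N$. By Lemma 4 it holds throughout $G_I(q)$.

The span of the spaces $g^{-1}W(q)$ is thus an invariant subspace of the right side of (17). Choose a minimal invariant subspace inside it. By Lemma 7 this gives a minimal $I$-closed family $W'$. If its index lies in $I\setminus J$, no later interval contains that index. Otherwise $W'(q)\subset W(q)$, so $W'=W$. In either case $W'$ serves for $s$. ∎

**Lemma 9.** *Let $\chi_k=0$, and let $W$ be any $k$-family closed for every tight interval containing $k$. There is $\beta>0$ with the following property for all large $n$. If $x,y\in\mathcal H_{3n}$ agree on $[-n,n]$, then some composition $\iota:W(x)\to W(y)$ of maps $B^t$ and $H_k^\pm$ satisfies*
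$$|\iota v-v|\le e^{-\beta n}|v|.\tag{18}$$

*Proof.* Otherwise there is a sequence of pairs, with $n\to\infty$, on no subsequence of which (18) holds for any $\beta>0$.

Pass to a subsequence on which the functions $s\mapsto n^{-1}S_{\lfloor sn\rfloor}g_j(x)$ converge uniformly on $[-1,1]$ to nondecreasing functions $\Gamma_j$. Every open interval contains a subinterval on which each $\Gamma_j$ is either constant or strictly increasing. To find one, shrink repeatedly to an interval on which a further $\Gamma_j$ is constant.

We first compare $W$ along $x$ and $y$ at the midpoint of such an interval. Shift time so that the interval corresponds to $[-m,m]$, with $m$ proportional to $n$. Let $I=[a,b]$ be the largest interval containing $k$ for which $\Gamma_a,\dots,\Gamma_{b-1}$ are constant there.

Choose a regular point $q$ of period $2m+O(1)$ agreeing with $x$ on $[-m,m]$. Then $w_I(q)\to0$, while $\gamma_I(q)$ stays away from zero. So $I$ is tight, and $q$ is eventually $I$-adapted.

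Let $u$ have the past of $x$ and the future of $q$. Let $u'$ have the past of $q$ and the future of $x$. For a unit vector $v\in W(q)$, closedness and Lemma 3 give
$$v_1=H_k^+(q,u)v=H_I^+(q,u)v\approx v,\qquad v_2=H_k^-(q,u')v=H_I^-(q,u')v\approx v.$$
The points $u$ and $x$ agree on $(-\infty,m]$. Summing (9) backward gives
$$P_j(x)v_1\approx0\quad(j>k),\qquad P_k(x)v_1\approx H_k^-(u,x)v_1.$$
Summing forward for $u'$ and $x$ gives $P_j(x)v_2\approx0$ for $j<k$. Adding the components,
$$v\approx H_k^-(u,x)H_k^+(q,u)v.$$
The same holds with $y$ in place of $x$. This proves an estimate of the form (18) at the midpoint.

Now restore the original time. Choose such midpoints $t_-\in(-n/2,0)$ and $t_+\in(0,n/2)$, with maps $\iota_\pm$. Let $v\in W(x)$ be a unit vector. By (7), $B^{t_\pm}(x)v$ is exponentially close to its image under $\iota_\pm$, which lies in $W(\sigma^{t_\pm}y)$.

For $j\ge k$, (9) gives $P_j(y)v\approx c_{jk}(t_-)v$, and (7) gives $\|P_j(y)B^{t_-}(y)^{-1}\|\le e^{o(n)}$. So $P_j(y)v\approx0$ for $j>k$, and
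$$P_k(y)v\approx\iota v,\qquad \iota=B^{t_-}(y)^{-1}\iota_-B^{t_-}(x).$$
Using $t_+$ gives $P_j(y)v\approx0$ for $j<k$. Hence $v\approx\iota v$ uniformly in $v$, a contradiction. ∎

*Proof of the Proposition.* Take $W$ from Lemma 8 and normalize so that $\chi_k=0$. On $\mathcal H$ put $Q=\sum e_ie_i^{\mathsf T}$, where the $e_i$ are an orthonormal basis of $W$ for its invariant inner product.

Given $x\in\Sigma$, choose $x_n\in\mathcal H_{2n}$ agreeing with $x$ on $[-n,n]$, for all $n\ge n_*$. By Lemma 9, bases at successive $x_n$ can be chosen to differ by maps within $e^{-\beta n}$ of the identity. They converge to linearly independent vectors. The bounds are uniform because $\mathcal H_{2n_*}$ is finite.

The same lemma shows that $\lim Q(x_n)$ is independent of choices, and changes by $O(e^{-\beta n})$ between points agreeing on $[-n,n]$. Invariance passes to the limit. ∎

*Proof of Theorem 2.* Assume (a). The Proposition and Appendix A give an invariant Hölder subbundle $V_1$ of rank at most $d_k$. On it $e^{-\Omega_i}\Phi$ preserves a Hölder inner product, for each $i$ in the class of $\chi_k$. Delete $\dim V_1$ indices of this class. The quotient bundle satisfies (a) with the remaining functions, and induction gives (b).

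Assume (b). Then $\wedge^i\Phi$ is block triangular. Its diagonal blocks have norms comparable to $\exp\sum_{j\in S}\Omega_j$, where $S$ runs through the sets of $i$ indices. By Appendix A, each $\Omega_j-\Omega_{j+1}$ is bounded below for $t\ge0$. So after division by $e^{\Omega_1+\dots+\Omega_i}$, all diagonal blocks are bounded and one is bounded below. A triangular cocycle with bounded diagonal blocks grows at most polynomially. Taking ratios of successive exterior norms gives (c).

Finally, (c) gives (a) on letting $t\to\infty$ along a periodic orbit. ∎

*Proof of Theorem 3.* Clearly (6) determines the multipliers. Conversely, regard $\Phi$ as real of rank $2N$, pass to the shift, and take $W$ from Lemma 8. The holonomies are complex linear, so $W+iW$ is closed for the same intervals.

Let $D$ be the diagonal cocycle formed from the $e^{\Omega_j}$, and apply Section IV to $B\oplus D$ with $\chi_k=0$. The two summands have equal complex traces on $Y_k$ at every regular periodic point. By (15) and the facts on exponential polynomials, their transports have equal traces. By Lemma 4, so do all products of transports. The two representations therefore have the same composition factors.

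Hence $W(q)+iW(q)$ contains a nonzero vector on which transports act as they do for one scalar cocycle $e^{\Omega_j}$. Divide $B$ by that cocycle. The vector is now fixed, and spreads to a vector field on $\mathcal H$ preserved by $B$ and $H_k^\pm$. Lemma 9 extends it exactly as it extended $Q$. Appendix A then gives a nowhere zero Hölder section $e$ with
$$\Phi(t,X)e(X)=e^{\Omega_j(t,X)}e(\varphi_tX).$$
Pass to the quotient, use induction, and lift the resulting sections to the orthogonal complement of $e$. This gives (6).

For equation (2), replace the column $e$ with exponent $\Omega_j$ by
$$\int_0^1e^{\Omega_j(s,X)}\Phi(s,X)^{-1}e(\varphi_sX)\,ds.$$
This changes it only by earlier columns, and gives it a bounded derivative along the flow. If $\sum\omega_i=\mathrm{Tr}\,A$, then (6) makes $\det E$ invariant, hence constant by transitivity. ∎

## VI. Examples

The examples below are cocycles over full shifts. Suspension gives examples over flows.

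**The cascade need not be diagonal.** Take
$$B=\begin{pmatrix}e^{g}&1\\0&1\end{pmatrix},$$
where $g\ge0$ vanishes at a fixed point and is as large as we please at another. Theorem 2 applies, although the system is neither dominated nor bunched. The Jordan block at the first point prevents diagonalization, and shows that the logarithm in (5) is needed.

**The ordering is needed.** Use the symbols $-,0,+$. Let $B_0=\mathrm{diag}(e^{\pm1},1)$ at the symbols $\pm$, and let $B_0=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ at the symbol $0$.

Suppose the current position lies $t$ places to the right of the first plus in a word $0(-)^n(+)^n0$, with $|t|<n$. Then put $c=e^{-|t|}$. Otherwise put $c=0$. Define
$$B(x)=\begin{pmatrix}1&0\\c(\sigma x)&1\end{pmatrix}B_0(x)\begin{pmatrix}1&0\\-c(x)&1\end{pmatrix}.$$
Although $c$ is discontinuous, $B-B_0$ vanishes except at the positions $t=-n$ and $t=n-1$. There it is $O(e^{-n})$ and is determined by $2n+2$ symbols. So $B$ is Hölder. Its multipliers are those of the diagonal part of $B_0$, and so come from two locally constant exponents whose order varies with the orbit.

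Consider the periodic words $0(-)^n(+)^n$ and $0(-)^n(+)^{n+1}0(-)$, each based at its first plus. Both return matrices are nontrivial Jordan blocks. Their only invariant lines are spanned by $(1,1)$ and $(1,0)$ respectively. The two base points have the same limit as $n\to\infty$, so there is no continuous invariant line field. The cocycle is not conformal either, and (b) fails.

**Continuous exponents are not enough.** Assign to three symbols the matrices
$$\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad\mathrm{Id},$$
an example taken from [7]. The logarithm of the norm is additive up to a bounded error. By Cuneo's theorem [13], it is then uniformly within $o(t)$ of the Birkhoff sum of a continuous function. Together with the determinant, this gives continuous ordered local exponents.

Now follow one of the first two symbols by a long run of identities, periodically. A continuous invariant line field would, at the identity fixed point, be an eigenline of both matrices. They have no common eigenline, and the cocycle is not conformal.

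Theorem 2 also gives a test requiring only two orbits of a real system. Suppose the $i$th and $(i+1)$st multipliers of one periodic orbit form a nonreal pair, with no other multiplier of the same modulus. Then (b) would put $i$ and $i+1$ in one block. So if those two moduli differ on any other periodic orbit of $K$, no ordered Hölder local exponents exist.

## VII. Discussion and Conclusions

On a basic set, ordered Hölder local exponents exist precisely when the variational equation is a cascade of conformal blocks. For complex exponents, the modal matrix is a function of position with constant determinant, as Wiesel anticipated. The separation it achieves is triangular, and it belongs to the linearized equations.

When all the $\omega_i$ coincide, Theorem 2 gives the flag of [2], although we have not tracked the Hölder exponent. When they are constants, (5) and [8] give the constant data theorem of [3]. The proof uses uniform hyperbolicity throughout, and does not cover sets containing equilibria, such as the Lorenz attractor. On those sets only Theorem 1 applies, one trajectory at a time.

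## Appendix A.

We use a coding by pseudo-orbits, in the manner of Bowen [14]. Fix a small $\delta>0$, a much smaller $\delta'>0$, and a finite $\delta'/2$-dense subset of $K$. Join $a$ to $b$ when $d(\varphi_1a,b)<\delta$, and let $\Sigma$ be the resulting shift. It is transitive, because a long orbit segment can be cut into pieces of nearly unit length.

Place a small transversal disc at each vertex. By the shadowing theorem for flows [15] and local maximality, each path $\xi$ is followed by a unique nearby orbit in $K$, which meets the successive discs at time intervals close to one. Its initial point $\pi\xi$ and first transit time $h(\xi)$ are Hölder in $\xi$. Trivialize the bundle near each vertex, and put $B(\xi)=\Phi(h(\xi),\pi\xi)$.

A Hölder function on $\Sigma$ with nonnegative periodic sums is Hölder cohomologous to a nonnegative function [16]. Apply this to the successive differences of the functions $\Omega_i(h(\xi),\pi\xi)$. They become pointwise ordered, and grouping equal functions gives the $\chi_k$. This also shows that $\Omega_i-\Omega_{i+1}$ is bounded below for $t\ge0$.

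To return to $K$, fix $i$ in the class of $\chi_k$. Replace $\Phi$ by $e^{-\Omega_i}\Phi$, and absorb the coboundary into $Q$, so that $Q$ is invariant. Call $\xi$ a *name* of $X$ if $d(\xi_t,\varphi_tX)<\delta'$ for all integers $t$. A name is a path, and $\pi\xi=\varphi_sX$ with $s$ small. Pull $Q(\xi)$ back to $X$ and call the result $Q_\xi(X)$.

For periodic $X$ this is independent of the name. Vectors in the range of $Q_\xi(X)$ have bounded orbits, so they lie in the spectral subspace of the multipliers of modulus one. If two names have the same future, the difference of their tensors is carried forward by $\Phi$ and decays exponentially. On that spectral subspace it must vanish. The same holds for names with the same past. Finally, the past of one name followed by the future of another is again a name.

The resulting $Q(X)$ is invariant, since a name accurate to $\delta'/2$ is also a name of $\varphi_tX$ for small $t$. It is Hölder, since points at distance $e^{-Cn}$ have names agreeing on $[-n,n]$. Periodic points are dense, so $Q$ extends to $K$. Its rank stays constant because its nonzero eigenvalues are bounded below. The same argument applies to an invariant vector field.
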